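\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[A short proof of Pogorelov type estimates]{A short proof of Pogorelov type $C^2$ estimates and rigidity for Sum Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Pogorelov type $C^2$ estimates of Liu and Ren for Sum Hessian equations, with the same powers of $-u$, and of their rigidity theorem. All of them follow from one maximum principle computation. For $k$ convex solutions, the third order terms are controlled by the concavity of $\sigma_k^{1/k}$ and an elementary bound on products of eigenvalues.
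\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{1.1}
\begin{cases}
\sigma_k(D^2u)+\al\sigma_{k-1}(D^2u)=f(x,u,Du) &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain, $\al>0$ is a constant, $2\le k\le n$, and $\sigma_j(D^2u)$ is the $j$-th elementary symmetric function of the eigenvalues of $D^2u$.

Interior $C^2$ estimates weighted by a power of $-u$ go back to Pogorelov \cite{P} for the Monge-Amp\`ere equation. Chou and Wang \cite{CW} extended them to the $k$-Hessian equation $\sigma_k(D^2u)=f(x,u)$. Dependence of $f$ on the gradient makes the third order terms much harder to control. In that setting Li, Ren and Wang \cite{LRW} proved $(-u)\Delta u\le C$ for $k+1$ convex solutions. Liu and Ren \cite{LR} then obtained three theorems for Sum Hessian equations. Our purpose is to give a simpler proof of all three.

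\begin{definition}
A $C^2$ function is \emph{$k$ convex} if the eigenvalues of its Hessian lie everywhere in the G\aa rding cone
$\Gamma_k=\{\la:\sigma_1(\la)>0,\dots,\sigma_k(\la)>0\}$.
\end{definition}

In the first two theorems, $f\in C^{1,1}(\overline\Omega\times\R\times\R^n)$ is positive and $u\in C^4(\Omega)\cap C^{0,1}(\overline\Omega)$. The constants depend only on $n,k,\al,\Omega,f$, $\sup_\Omega|u|$ and $\sup_\Omega|Du|$, and in part (b) also on $\delta$.

\begin{theorem}\label{thA}
Suppose $u$ is a $k-1$ convex solution of \eqref{1.1}.

(a) If $k=2$ or $k=3$, then $(-u)^\beta\Delta u\le C$ for some $\beta>0$.

(b) If $f^{1/k}(x,u,p)$ is convex in $p$, then $(-u)^{1+\delta}\Delta u\le C$ for every $\delta>0$.
\end{theorem}

\begin{theorem}\label{thB}
Suppose $u$ is a $k$ convex solution of \eqref{1.1}. Then
\[(-u)\Delta u\le C.\]
\end{theorem}

The third theorem is the analogue of the rigidity results of \cite{BCGJ,LRW} for the $k$-Hessian equation.

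\begin{theorem}\label{thC}
Suppose $u$ is a $k$ convex solution of
\[\sigma_k(D^2u)+\al\sigma_{k-1}(D^2u)=1\quad\text{in }\R^n,\]
and that $u(x)\ge c|x|^2-b$ for large $|x|$, with constants $b,c>0$. Then $u$ is a quadratic polynomial.
\end{theorem}

The last two statements also hold for $k=1$. Then $\Delta u=f-\al$, so the estimate is immediate and rigidity is Liouville's theorem.

The main difficulty lies in Theorem \ref{thB}. Its proof in \cite{LR} follows \cite{GRW,LRW}. It uses a high power sum of shifted eigenvalues as test function, the concavity of a family of Hessian quotients, and an iteration over the position of a gap in the spectrum. For the $k$-Hessian equation, Chu \cite{Chu} simplified \cite{GRW} by working with the largest eigenvalue, and Lu \cite{Lu} and Zhang \cite{Z} proved pointwise concavity inequalities that apply to semi-convex solutions. Estimates for \eqref{1.1} under weaker convexity assumptions followed in \cite{LYZ,LiR,DXZ}. For further rigidity results see \cite{Z,DXZ,Wa,HJ}.

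The work closest to ours is that of Dong, Xu and Zhang \cite[Lemma 3.1]{DXZ}, which refines \cite{Z}. Our Lemma \ref{lem4.1} has the same form as their inequality. Like them, we separate the first component of the variation from the others, and we regard the operator as $\sigma_k$ in $n+1$ variables. Their inequality holds on a larger set than ours. Its proof passes to $\log\sigma_{k-1}$ through the quotients $\sigma_j/\sigma_{j-1}$ and estimates the mixed terms in several cases. The resulting Pogorelov estimate has an unspecified power of $-u$, so it does not contain Theorem \ref{thB}.

Our proof is shorter for two reasons. First, for a $k$ convex solution with eigenvalues $\la_1\ge\dots\ge\la_n$, every product of $k$ or more of the numbers $\la_1,\dots,\la_n,\al$ is bounded. This shows directly that the relevant mixed derivatives of the logarithm of the operator are negligible, and no quotient or iteration is needed. Second, we bound $\la_1$ from below by an explicit $C^2$ function. This replaces the lemma of Brendle, Choi and Daskalopoulos \cite{BCD} used in \cite{LR}, and it gives one inequality, valid for any multiplicity of $\la_1$, that serves all three theorems. The test function is the classical one. The alternative on the size of $\la_n$ in Section 3 is as in \cite{CW,LR}, and the rescaling in Section 5 is as in \cite{LRW,LR}. We quote only textbook facts on $\Gamma_k$ and elliptic regularity.

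Section 2 contains the algebra. Section 3 contains the maximum principle computation and the proof of Theorem \ref{thA}. Theorems \ref{thB} and \ref{thC} are proved in Sections 4 and 5.

\section{Preliminary}

We write $(\mu|i)$ and $(\mu|ij)$ for the vector $\mu$ with the indicated entries deleted. We set $\sigma_0=1$, and $\sigma_j=0$ if $j$ exceeds the number of variables. The following facts about $\Gamma_k\subset\R^N$, $2\le k\le N$, are standard \cite{CNS,W}.

(i) If $\mu\in\Gamma_k$, then $(\mu|i)\in\Gamma_{k-1}$.

(ii) $\Gamma_k$ is convex and $\sigma_k^{1/k}$ is concave on it. The same holds for the set of symmetric matrices with eigenvalues in $\Gamma_k$.

(iii) (Newton-Maclaurin) On $\Gamma_k$, with a constant $C=C(N,k)$,
\[\sigma_k\le C\sigma_{k-1}^{k/(k-1)},\qquad \sigma_1\sigma_k^{k-2}\le C\sigma_{k-1}^{k-1}.\]

For $\la_1\ge\dots\ge\la_n$ put
\[
\La=(\la_1,\dots,\la_n,\al),\qquad S_k(\la)=\sigma_k(\la)+\al\sigma_{k-1}(\la)=\sigma_k(\La).
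\]
Throughout this section we assume
\[\la\in\Gamma_{k-1},\qquad 0<f_0\le S_k(\la)\le f_1,\]
and constants depend only on $n,k,\al,f_0,f_1$. Since $\sigma_j(\La)=\sigma_j(\la)+\al\sigma_{j-1}(\la)$, we have $\La\in\Gamma_k\subset\R^{n+1}$.

Let $G=\log S_k$, with partial derivatives $G_i,G_{ij}$ in $\la$. The indices $i,j$ run from $1$ to $n$. By (i),
\[
G_i=\frac{\sigma_{k-1}(\La|i)}{S_k}>0,\qquad T_{ij}:=\frac{\sigma_{k-2}(\La|ij)}{S_k}>0\quad(i\ne j).
\]
Moreover
\begin{equation}\label{2.1}
G_i=G_j+(\la_j-\la_i)T_{ij},\qquad \sum_iG_i\la_i=k-\frac{\al\sigma_{k-1}(\la)}{S_k}\le k.
\end{equation}
In particular $G_1\le\dots\le G_n$. The concavity of $e^{G/k}$ says that
\begin{equation}\label{2.2}
H(\xi):=-\sum_{i,j}G_{ij}\xi_i\xi_j\ge\frac1k\Big(\sum_iG_i\xi_i\Big)^2\qquad(\xi\in\R^n).
\end{equation}

\begin{lemma}\label{lem2.1}
We have
\begin{equation}\label{2.3}
G_i\ge\frac1{|\la_i|+C},\qquad \sum_iG_i\ge c_0\la_1^{1/(k-1)}.
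\end{equation}
If $k=2$ or $k=3$, then $\sum_iG_i\ge c_0\la_1$.
\end{lemma}

\begin{proof}
Let $a=\sigma_{k-1}(\La|i)=S_kG_i$. If $a\ge1$, then $G_i\ge1/f_1$. If $a<1$, then $\sigma_k(\La|i)\le Ca$. Indeed, this is trivial when $\sigma_k(\La|i)\le0$, and otherwise $(\La|i)\in\Gamma_k$ and (iii) applies. Hence $S_k=\la_ia+\sigma_k(\La|i)\le(|\la_i|+C)a$. Next,
\[
S_k\sum_iG_i=(n-k+1)\sigma_{k-1}(\la)+\al(n-k+2)\sigma_{k-2}(\la)\ge\sigma_{k-1}(\La).
\]
Since $\sigma_1(\La)\ge\la_1$ by (i), the second bound follows from (iii). It includes the last claim for $k=2$. For $k=3$, the display gives $S_k\sum_iG_i\ge\al\sigma_1(\la)\ge\al\la_1$.
\end{proof}

The next lemma is the only place where $k$ convexity is used.

\begin{lemma}\label{lem2.2}
If $\la\in\Gamma_k$, then
\begin{equation}\label{2.4}
\la_n\ge-C,\qquad |\la_i|G_i\le C,\qquad G_{1i}^2\le C\la_1^{-4}G_i\quad(i>1),
\end{equation}
where the middle inequality holds for all $i$.
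\end{lemma}

\begin{proof}
By (i), $(\la_j,\dots,\la_n)\in\Gamma_{k-j+1}$ for $j\le k$. Taking $j=k$ gives $\la_k>0$ and $\la_n\ge-n\la_k$. For $j<k$ we obtain
$\sigma_{k-j}(\la_j,\dots,\la_n)\ge\la_j\sigma_{k-j-1}(\la_{j+1},\dots,\la_n)$. Therefore
\[
\la_{k-1}^{k-1}\le\la_1\cdots\la_{k-1}\le\sigma_{k-1}(\la)\le f_1/\al ,
\]
and $\la_n\ge-C$. In a product $\la_{i_1}\cdots\la_{i_m}$ with $i_1<\dots<i_m$, the $l$-th factor has modulus at most $n\la_{\min(l,k-1)}$. So the product is bounded if $m\ge k-1$. Thus
\begin{equation}\label{2.5}
\text{every product of $k$ or more entries of $\La$ has modulus at most $C$.}
\end{equation}
This bounds $\la_iS_kG_i=\la_i\sigma_{k-1}(\La|i)$.

Fix $i>1$ and let $\mu=(\La|1i)$. Differentiating the logarithm of
$S_k=\la_1\la_i\sigma_{k-2}(\mu)+(\la_1+\la_i)\sigma_{k-1}(\mu)+\sigma_k(\mu)$ gives
\[
S_k^2G_{1i}=\sigma_k(\mu)\sigma_{k-2}(\mu)-\sigma_{k-1}(\mu)^2 .
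\]
Write $\mu_I=\prod_{j\in I}\mu_j$. Every monomial on the right has the form $\mu_I\mu_J$ with $|I|=|J|=k-1$: in the first product, move to the smaller index set an index that belongs only to the larger one. By \eqref{2.5}, $\la_1(1+|\la_i|)|\mu_I|\le C$ whenever $|I|=k-1$. Hence
\[|G_{1i}|\le C\la_1^{-2}(1+|\la_i|)^{-2},\]
and \eqref{2.3} gives the last inequality in \eqref{2.4}.
\end{proof}

\section{Estimates for $k-1$ convex solutions}

We begin with the computation common to all three theorems. Let $u$ be a $k-1$ convex solution of \eqref{1.1}. Then $\Delta u>0$, so $u<0$ in $\Omega$ and the largest eigenvalue $\la_1$ of $D^2u$ is positive. For small $\tau>0$ let $\rho=-u-\tau$. On the compact set $\{\rho\ge0\}\subset\Omega$, consider the test function
\[
\phi=\rho^\beta\la_1\exp\Big\{\frac A2|Du|^2+\frac B2|x|^2\Big\},\qquad \beta\ge1,\quad A,B\ge0 .
\]
It attains its maximum at a point $x_0$ with $\rho(x_0)>0$.

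No constant below depends on $\tau$. Constants called $C$ may depend on $\beta,A,B$, but those called $C_0,c_0$ do not. To prove $(-u)^\beta\Delta u\le C$, it suffices to bound $\rho^\gamma\la_1$ at $x_0$ for some $\gamma\in[0,\beta]$ and let $\tau\to0$. In particular, we may assume that $\rho\la_1$, and hence $\la_1$, is large at $x_0$.

Rotate the coordinates so that $D^2u(x_0)=\mathrm{diag}(\la_1,\dots,\la_n)$, with the eigenvalues in decreasing order. Let $g(x)=\log f(x,u,Du)$. This is a $C^2$ function, because it equals $G(D^2u)$. At $x_0$ put
\[
w_i=\frac{u_{11i}}{\la_1},\quad s_i=\frac{\beta u_i}{\rho},\quad \xi_i=u_{ii1},\quad
\nu=\frac{\max(-\la_n,0)}{\la_1},\quad Q=\sum_iG_i\la_i^2,
\]
\[
\cH=H(\xi)+\frac{2}{(1+\nu)\la_1}\sum_{i>1}G_i\xi_i^2,\qquad
\cE=\frac{k\beta}{\rho}-\frac{g_{11}}{\la_1}-A\sum_ju_jg_j .
\]
Differentiating the equation gives $g_j=\sum_iG_iu_{iij}$, and in particular $g_1=\sum_iG_i\xi_i$. So \eqref{2.2} and \eqref{2.3} give, for large $\la_1$,
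\begin{equation}\label{3.1}
\cH\ge g_1^2/k,\qquad Q\ge G_1\la_1^2\ge\la_1/2 .
\end{equation}

\begin{lemma}\label{lem3.1}
At $x_0$ we have
\begin{equation}\label{3.2}
s_i=w_i+Au_i\la_i+Bx_i
\end{equation}
and
\begin{equation}\label{3.3}
AQ+B\sum_iG_i\le\frac1\beta\sum_iG_is_i^2+G_1w_1^2-\frac{1-\nu}{1+\nu}\sum_{i>1}G_iw_i^2-\frac{\cH}{\la_1}+\cE .
\end{equation}
\end{lemma}

\begin{proof}
Fix $m>\nu\la_1(x_0)$ and let $d=\la_1(x_0)+m$. Near $x_0$ the matrix $P=D^2u+mI$ is positive definite, so $P^2\le(\la_1+m)P$. The $(1,1)$ entry of this inequality reads
\[
\la_1\ge W:=u_{11}+\frac{1}{u_{11}+m}\sum_{j>1}u_{1j}^2 .
\]
At $x_0$ we have $W=\la_1$, $W_i=u_{11i}$ and $W_{ii}=u_{11ii}+\frac2d\sum_{j>1}u_{1ji}^2$. Hence the $C^2$ function
\[\log W+\beta\log\rho+\frac A2|Du|^2+\frac B2|x|^2\]
has a local maximum at $x_0$. Its first derivatives give \eqref{3.2}. Its second derivatives, contracted with $G_i$, give by \eqref{2.1}
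\begin{equation}\label{3.4}
AQ+B\sum_iG_i\le\sum_iG_i\Big(\frac{s_i^2}\beta+w_i^2-\frac{W_{ii}}{\la_1}\Big)+\frac{k\beta}\rho-A\sum_ju_jg_j .
\end{equation}

Since $\sigma_l(D^2u)$ is the sum of the principal $l\times l$ minors of $D^2u$, differentiating the equation twice gives
\[
\sum_iG_iu_{11ii}=g_{11}+H(\xi)+\sum_{i\ne j}T_{ij}u_{ij1}^2\ge g_{11}+H(\xi)+2\sum_{i>1}T_{1i}u_{11i}^2 .
\]
Keeping only the terms with $i=1$ or $i=j$, we also have
\[\sum_iG_i\sum_{j>1}u_{1ji}^2\ge\sum_{j>1}\big(G_1u_{11j}^2+G_j\xi_j^2\big).\]
Finally $G_1+dT_{1i}\ge G_i$ by \eqref{2.1}, because $d\ge\la_1-\la_i$. Therefore
\[
\sum_iG_iW_{ii}\ge g_{11}+H(\xi)+\frac2d\sum_{i>1}G_i\big(\xi_i^2+\la_1^2w_i^2\big).
\]
Insert this into \eqref{3.4} and let $d$ decrease to $(1+\nu)\la_1$.
\end{proof}

\begin{lemma}\label{lem3.2}
At $x_0$ we have $|g_1|\le C_0\la_1$ and $\cE\le C_0\la_1+C/\rho$. If $f^{1/k}$ is convex in $p$, then $\cE\le g_1^2/(k\la_1)+C/\rho$.
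\end{lemma}

\begin{proof}
Let $\psi=\log f$. Then $|g_j-\psi_{p_j}\la_j|\le C_0$, which gives the first bound. By \eqref{3.2} it also gives
\begin{equation}\label{3.5}
\sum_j\psi_{p_j}w_j+A\sum_ju_jg_j\ge\sum_j\psi_{p_j}(s_j-Bx_j)-C\ge-\frac C\rho .
\end{equation}
Along the line $x_0+te_1$, the curve $Z=(x,u,Du)$ satisfies $Z'=(e_1,u_1,\la_1e_1)$ and $Z''=(0,\la_1,Du_{11})$ at $t=0$. Taylor's formula for the $C^{1,1}$ function $\psi$ thus yields
\[g_{11}\ge\la_1\sum_j\psi_{p_j}w_j-C_0\la_1^2 .\]
Suppose $h=f^{1/k}$ is convex in $p$, and write $Z=(y,p)$ and $Z(0)=Z_0=(y_0,p_0)$. Then
\begin{align*}
h(y,p)&\ge h(y,p_0)+h_p(y,p_0)\cdot(p-p_0)\\
&\ge h(Z_0)+Dh(Z_0)\cdot(Z-Z_0)-C_0|y-y_0||Z-Z_0| .
\end{align*}
Since $h(Z)=e^{g/k}$, it follows that
\[g_{11}+g_1^2/k\ge\la_1\sum_j\psi_{p_j}w_j-C_0\la_1 .\]
In both cases \eqref{3.5} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
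Let $\beta>1$, $K=1+\sup_\Omega|Du|$, $R=\sup_\Omega|x|$ and $\nu_0=\frac{\beta-1}{3\beta+1}$. For each $i$, let $J_i$ be the sum of the terms of \eqref{3.3} that contain $s_i^2$ or $w_i^2$.

\textbf{Case A:} $i>1$ and $\nu\le\nu_0$. Then $\frac{1-\nu}{1+\nu}\ge\frac{\beta+1}{2\beta}$. Cauchy's inequality gives $\frac1\beta s_i^2\le\frac{\beta+1}{2\beta}w_i^2+\frac2{\beta-1}(s_i-w_i)^2$. So by \eqref{3.2},
\[
J_i\le\frac4{\beta-1}G_i\big(A^2K^2\la_i^2+B^2R^2\big).
\]

\textbf{Case B:} $i=1$ or $\nu>\nu_0$. Then $\nu_0^2\la_1^2G_i\le Q$, since $Q\ge G_1\la_1^2$ and $Q\ge G_n\la_n^2\ge G_i\nu^2\la_1^2$. So by \eqref{3.2},
\[
J_i\le G_i(s_i^2+w_i^2)\le2A^2K^2G_i\la_i^2+\frac{CQ}{(\rho\la_1)^2}.
\]

Define $A$ by $(2+\frac4{\beta-1})AK^2=\frac14$. When $\rho\la_1$ is large, the two cases give
$\sum_iJ_i\le\frac A2Q+\frac{4B^2R^2}{\beta-1}\sum_iG_i$. Hence \eqref{3.3} and \eqref{3.1} imply
\[
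\frac A4\la_1+B\Big(1-\frac{4BR^2}{\beta-1}\Big)\sum_iG_i\le\cE-\frac{g_1^2}{k\la_1}.
\]
For (b), take $B=0$ and $\beta=1+\delta$. By Lemma \ref{lem3.2} the right side is at most $C/\rho$. For (a), the right side is at most $C_0\la_1+C/\rho$, and $\sum_iG_i\ge c_0\la_1$ by Lemma \ref{lem2.1}. Take $B=2C_0/c_0$ and $\beta=1+8BR^2$, so that the second term on the left is at least $C_0\la_1$. In both cases $\rho\la_1\le C$ at $x_0$.
\end{proof}

\section{Estimates for $k$ convex solutions}

For general $k$ and $f$, the term $C_0\la_1$ has to be absorbed by $AQ$ with $A$ large. Then $G_1w_1^2$ can no longer be absorbed by $AQ$, and we cancel it against $\cH$ instead.

\begin{lemma}\label{lem4.1}
Let $\la\in\Gamma_k$ and $f_0\le S_k(\la)\le f_1$. If $\la_1\ge C(n,k,\al,f_0,f_1)$, then for all $\xi\in\R^n$,
\[
H(\xi)+\frac1k\Big(\sum_iG_i\xi_i\Big)^2+\frac1{\la_1}\sum_{i>1}G_i\xi_i^2\ge\Big(1+\frac1{3k}\Big)\frac{G_1\xi_1^2}{\la_1}.
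\]
\end{lemma}

\begin{proof}
Let $\hat\xi=(0,\xi_2,\dots,\xi_n)$ and $t=\sum_iG_i\xi_i$. Since $S_k$ is affine in $\la_1$, we have $G_{11}=-G_1^2$, so
\[
H(\xi)=G_1^2\xi_1^2+H(\hat\xi)-2\sum_{i>1}G_{1i}\xi_1\xi_i .
\]
By \eqref{2.2} and \eqref{2.4} respectively,
\[
H(\hat\xi)\ge\frac{(t-G_1\xi_1)^2}k\ge\frac{G_1^2\xi_1^2}{2k}-\frac{t^2}k,\qquad
2|G_{1i}\xi_1\xi_i|\le\frac{G_i\xi_i^2}{\la_1}+\frac{C\xi_1^2}{\la_1^3}.
\]
So the left side of the claimed inequality is at least $\big[(1+\frac1{2k})G_1^2-C\la_1^{-3}\big]\xi_1^2$. This suffices for large $\la_1$, because $G_1\ge1/(\la_1+C)$ by \eqref{2.3}.
\end{proof}

Now let $u$ be $k$ convex. By \eqref{2.4} we may assume $\nu\le\frac14$ at $x_0$. Then $\frac2{1+\nu}\ge1$ and $\frac{1-\nu}{1+\nu}\ge1-2\nu$. As $\xi_1=\la_1w_1$, Lemma \ref{lem4.1} turns \eqref{3.3} into
\begin{equation}\label{4.1}
AQ+B\sum_iG_i\le\frac1\beta\sum_iG_is_i^2-\frac{G_1w_1^2}{3k}-(1-2\nu)\sum_{i>1}G_iw_i^2+\frac{g_1^2}{k\la_1}+\cE .
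\end{equation}

\begin{proof}[Proof of Theorem \ref{thB}]
Take $\beta=1$ and $B=0$. By \eqref{3.2}, $w_i^2\ge s_i^2-2A|s_iu_i\la_i|$. So \eqref{4.1} and Lemma \ref{lem3.2} give
\[
AQ\le G_1s_1^2+2\nu\sum_{i>1}G_is_i^2+2A\sum_{i>1}G_i|\la_i||s_iu_i|+C_0\la_1+\frac C\rho .
\]
We have $|s_i|\le C/\rho$. The bound $|\la_i|G_i\le C$ controls the remaining coefficients, since it also gives
\[G_1\le C/\la_1,\qquad \nu G_i\le\nu G_n\le C/\la_1 .\]
Using \eqref{3.1}, we arrive at
\[
\frac A2\la_1\le C_0\la_1+\frac C\rho+\frac C{\rho^2\la_1}.
\]
With $A=2C_0+2$, this gives $\rho\la_1\le C$ at $x_0$.
\end{proof}

\section{Rigidity of entire $k$ convex solutions}

For Theorem \ref{thC} we need an estimate that does not involve the gradient.

\begin{lemma}\label{lem5.1}
Let $u\in C^4(\Omega)\cap C^{0,1}(\overline\Omega)$ be a $k$ convex solution of \eqref{1.1} with $f\equiv1$ and $\Omega\subset B_R(0)$. Then $(-u)^\beta\Delta u\le C$, where $\beta=\max(6k,4R^2)$ and $C$ depends only on $n,k,\al,R$ and $\sup_\Omega|u|$.
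\end{lemma}

\begin{proof}
Take $A=0$ and $B=1$. Then $g=0$ and $\cE=k\beta/\rho$, and no bound on $Du$ was used in deriving \eqref{4.1}. By \eqref{3.2},
\[
\frac{s_i^2}\beta\le\frac{2w_i^2+2R^2}\beta\le\frac{w_i^2}{3k}+\frac12 .
\]
Since $1-2\nu\ge\frac1{3k}$, \eqref{4.1} gives $\frac12\sum_iG_i\le k\beta/\rho$. By \eqref{2.3}, $\rho^{k-1}\la_1\le C$ at $x_0$, and $k-1\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
The equation is elliptic at $u$, so $u$ is smooth \cite[Lemma 17.16]{GT}. After enlarging $b$, we have $u\ge c|x|^2-b$ on all of $\R^n$. For $r\ge1$, the function $v(y)=r^{-2}u(ry)-1$ solves the same equation. It satisfies $v\ge-1-b$, and $\{v<0\}\subset B_R(0)$ with $R^2=(1+b)/c$.

Given $x$, choose $r$ with $v(x/r)\le-\frac12$, and apply Lemma \ref{lem5.1} on the component of $\{v<0\}$ containing $x/r$. This gives $\Delta u(x)=\Delta v(x/r)\le C$, with $C$ independent of $x$. Since $\sigma_2(D^2u)>0$, we get $|D^2u|\le\Delta u\le C$ on $\R^n$.

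Thus $D^2u$ takes values in the set of symmetric matrices $M$ with $|M|\le C$, $\La(M)\in\Gamma_k$ and $S_k(M)\ge1$. This set is compact and convex, and $G$ is concave and uniformly elliptic on it. The Evans-Krylov estimate \cite[Section 17.4]{GT} gives constants $C,\gamma>0$ such that
\[
\operatorname*{osc}_{B_t}D^2u\le C(t/r)^\gamma\operatorname*{osc}_{B_r}D^2u\qquad(0<t<r).
\]
Letting $r\to\infty$ shows that $D^2u$ is constant.
\end{proof}

\end{document}
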